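\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{sat}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\IF}{\infty}
\newcommand{\isig}{\overleftarrow{\sigma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Extremes of nonstationary Gaussian fluid queues via exponential moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Let $Q$ be the content of a fluid queue with output rate $c>0$, initial content $x\ge0$ and a centered Gaussian input with stationary increments. D\c{e}bicki and Liu found the exact asymptotics of
$$\pi_{x,T_u}(u)=\pk{Q(T_u)>u},\qquad u\to\IF,$$
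for short, moderate and long horizons $T_u$. We give a short, self-contained proof of their four theorems under the same assumptions. Ehrhard's inequality turns $\pi_{x,T_u}(u)$ into a single exponential moment, from which all the regimes can be read off. The proof uses no double sums and no conditioning on high values.

\section{Introduction}

A buffer that receives the Gaussian input $X$, is drained at rate $c>0$ and starts from $x\ge0$ has content
$$
Q(t)=\max\Big(x+X(t)-ct,\ \sup_{0\le s\le t}\big(X(t)-X(s)-c(t-s)\big)\Big),\qquad t\ge0 .
$$
Overflow in the steady state was studied in \cite{Nor,HP,Deb,Die}, and overflow at a fixed time for an initially empty buffer in \cite{DR}. D\c{e}bicki and Liu \cite{DL} let the horizon grow with the level and determined the asymptotics of $\pi_{x,T_u}(u)=\pk{Q(T_u)>u}$ for every $x\ge0$.

For $x=0$, the proof in \cite{DL} rests on a general theorem on threshold-dependent Gaussian processes. That theorem is quoted from \cite{DHL}, where it is obtained by a uniform version of the double sum method of Pickands and Piterbarg \cite{Pit}. For $x>0$, two critical cases need further arguments: a conditional limit theorem for short horizons, and a bound on a joint exceedance probability for long ones.

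This note proves the same theorems by one argument. Let $\Psi$ be the standard normal tail. We show that, for a suitable level $m=m_u\to\IF$,
\begin{equation}\label{master}
\pi_{x,T_u}(u)\sim\Psi(m)\,\E\max(a,U).
\end{equation}
Here the number $a$ accounts for the initial content, and $U$ is a weighted supremum of the exponential of a rescaled copy of $X$. The right-hand side already has the form in which Pickands and Piterbarg constants are defined. If the weight decays on a bounded scale, its limit follows from weak convergence. If the weight spreads out, it follows from a telescoping sum. Both critical cases become elementary facts about the maximum of $a$ and $U$. Apart from routine weak convergence, we use only the inequalities of Borell--TIS, Dudley and Ehrhard, which are stated in Section \ref{s.model}.

Several ingredients have predecessors. The idea of recovering the tail of a Gaussian supremum from its Laplace transform is due to Lifshits \cite{Lif}, who treated a fixed process. Lemma \ref{L.tail} is a variant for processes that change with the level. Lemma \ref{L.comp} is essentially the Slepian inequality for Brown--Resnick processes of \cite{DH}, and the shift invariance that it implies goes back to \cite{KSH}. We prove it by Gaussian interpolation, in the manner of \cite{Cha}. The telescoping in Lemma \ref{L.lim} is the analogue, for exponential moments, of splitting an exceedance event according to an extreme exceedance time, as in \cite{Alb,AC}. Other ways around double sums, for stationary processes, are found in \cite{Ber,DY}.

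Section \ref{s.model} fixes the model and the notation. Section \ref{s.main} states the theorems, and Section \ref{s.conv} compares them with the steady state. Four lemmas are proved in Section \ref{s.aux}. Formula \eqref{master} and the theorems are proved in Section \ref{s.proofs}.

\section{Model description and preliminary results}\label{s.model}

Let $X(t)$, $t\in\R$, be a centered continuous Gaussian process with stationary increments, $X(0)=0$ and variance $\sigma^2(|t|)$. The assumptions are those of \cite{DL}, and we write $\alpha$ for the index denoted there by $\alpha_\IF$.

\smallskip\noindent
{\bf AI}: $\sigma^2(t)\sim A_\IF t^{2\alpha}$ as $t\to\IF$, where $A_\IF>0$ and $\alpha\in(0,1)$. The function $\sigma^2$ is $C^2$ on $(0,\IF)$, and its first two derivatives are ultimately monotone.

\noindent
{\bf AII}: $\sigma^2(t)\sim A_0t^{2\alpha_0}$ as $t\to0$, where $A_0>0$ and $\alpha_0\in(0,1]$.

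\smallskip
On $[0,T]$ the process $X(T)-X(T-\cdot)$ has the law of $X$. Hence
\begin{equation}\label{rev}
\pi_{x,T}(u)=\pk{X(t)>u-x\mathbf 1_{\{t=T\}}+ct\ \text{ for some } t\in(0,T]},\qquad u>x .
\end{equation}
So the initial content only lowers the barrier at its last point. Put
$$
m(u,t)=\frac{u+ct}{\sigma(t)},\qquad t_u=\arg\min_{t>0}m(u,t),\qquad t^*=\frac{\alpha}{c(1-\alpha)},
$$
$$
A=\frac{(t^*)^{-\alpha}}{1-\alpha},\qquad B=\alpha(t^*)^{-\alpha-2},\qquad
\Delta(u,t)=\isig\Big(\frac{\sqrt2\sigma^2(t)}{u+ct}\Big),\qquad
\Omega(u,t)=\frac{m^2(u,t)\Delta(u,t)}{t}.
$$
As in \cite{DL}, $\isig$ is an asymptotic inverse of $\sigma$. This means that $\sigma(\isig(y))\sim y$ as $y\to z\in[0,\IF]$, and that for $z\in(0,\IF)$ the values $\isig(y)$ tend to a solution $\isig(z)$ of $\sigma(\cdot)=z$. Let $B_H$ be fractional Brownian motion with variance $|t|^{2H}$. The limit processes are
$$
X_z(t)=\begin{cases}B_{\alpha_0}(t),& z=0,\\ z^{-1}X(\isig(z)t),& z\in(0,\IF),\\ B_\alpha(t),& z=\IF.\end{cases}
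$$
For a centered Gaussian process $\eta$, let $V_\eta(t)=\exp(\sqrt2\eta(t)-\Var\eta(t))$. The generalized Pickands and Piterbarg constants are
$$
\cH_\eta=\lim_{S\to\IF}\frac1S\,\E\sup_{[0,S]}V_\eta,\qquad
\cP_\eta^{f}=\E\sup_{[0,\IF)}e^{-f}V_\eta,\qquad
\cP_\eta^{f,r}=\E\max\Big(e^r,\sup_{[0,\IF)}e^{-f}V_\eta\Big).
$$
The proofs will show that those appearing below exist and lie in $(0,\IF)$.

Throughout, $N$ is a standard normal variable and $\Phi=1-\Psi$. Limits are taken as $u\to\IF$ unless stated otherwise, and $C$ is a positive constant that is independent of $u$ and may change from place to place. We often use that
\begin{equation}\label{mills}
\Psi(m-d)\sim e^{md}\Psi(m)\qquad\text{if } m\to\IF \text{ and } d\to0 .
\end{equation}

Let $Y$ be a centered continuous Gaussian process on an interval $I$. We need three classical facts; see \cite[Theorems 2.1.1 and 1.3.3]{AT} and \cite{Ehr}.
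\begin{itemize}
\item[{\bf G1}] (Borell--TIS) If $Y$ is a.s.\ bounded on $K\subset I$ and $\Var Y\le v$ on $K$, then
$\pk{\sup_KY>\E\sup_KY+r}\le e^{-r^2/(2v)}$ for $r>0$.
\item[{\bf G2}] (Dudley) If $|I|\le\ell$ and $\|Y(s)-Y(t)\|_2\le D(|s-t|/\ell)^\beta$ on $I$ with $\beta>0$, then
$\E\sup_{s,t\in I}|Y(s)-Y(t)|\le C_\beta D$.
\item[{\bf G3}] (Ehrhard) If $I$ is compact and $b$ is bounded, then
$r\mapsto\Phi^{-1}\big(\pk{\sup_I(Y-b)\le r}\big)$ is concave.
\end{itemize}

The function $\sigma$ is subadditive, so by {\bf AI} it has no positive zero. Thus $\sigma(t)\asymp t^{\alpha_0}$ on $(0,1]$ and $\sigma(t)\asymp t^\alpha$ on $[1,\IF)$. With $\beta=\min(\alpha_0,\alpha)$, this and {\bf G2} give
\begin{equation}\label{sig}
\frac{\sigma(s)}{\sigma(t)}\le C\Big(\frac st\Big)^{\beta}\quad(0<s\le t),\qquad
\E\sup_{|s|\le t}|X(s)|\le C\sigma(t)\quad(t>0).
\end{equation}

\section{Main results}\label{s.main}

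The following are Theorems 3.1--3.4 of \cite{DL}, with the addition of \eqref{sum}. We always assume {\bf AI}, {\bf AII} and $T_u\to\IF$. Note that $\Psi(m(u-x,T_u))=\pk{x+X(T_u)-cT_u>u}$.

\subsection{Short-time horizon}
Here the assumption is

\smallskip\noindent
{\bf T1}: $T_u/u\to\gamma\in[0,t^*)$ and $T_u/u^{1/(2\alpha)}\to\varphi\in[0,\IF]$.

\smallskip\noindent
Put $\kappa_1=\alpha-\frac{c\gamma}{1+c\gamma}>0$, and let $\mu_\varphi=X_z$ with $z=\sqrt2A_\IF\varphi^{2\alpha}/(1+c\gamma)$.

\smallskip\noindent
$\diamond$ \underline{Case $Q(0)=0$.}

\begin{theo}\label{T1}
Assume {\bf T1}.\\
i) If $\Omega(u,T_u)\to0$, then
$$\pi_{0,T_u}(u)\sim\frac{\cH_{B_{\alpha_0}}}{\kappa_1\Omega(u,T_u)}\,\Psi(m(u,T_u)).$$
ii) If $\Omega(u,T_u)\to\Omega_\IF\in(0,\IF)$, then $\varphi<\IF$ and
$$\pi_{0,T_u}(u)\sim\cP_{\mu_\varphi}^{\kappa_1\Omega_\IF t}\,\Psi(m(u,T_u)).$$
iii) If $\Omega(u,T_u)\to\IF$, then $\pi_{0,T_u}(u)\sim\Psi(m(u,T_u))$.
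\end{theo}

\noindent
$\diamond$ \underline{Case $Q(0)>0$.}

\begin{theo}\label{T2}
Assume {\bf T1} and let $x>0$.\\
i) If $\varphi=0$, then $\pi_{x,T_u}(u)\sim\Psi(m(u-x,T_u))$.\\
ii) If $\varphi\in(0,\IF)$, then $\alpha\ge1/2$ and
$$
\pi_{x,T_u}(u)\sim\begin{cases}\Psi(m(u-x,T_u)),&\alpha>1/2,\\[2pt]
\cP_{a_1X}^{a_2t,\sqrt2a_1x}\,\Psi(m(u,T_u)),&\alpha=1/2,\end{cases}
$$
where $a_1=\frac{1+c\varphi}{\sqrt2A_\IF\varphi}$ and $a_2=\frac{(1+c\varphi)^2}{A_\IF\varphi^2}\big(\alpha-\frac{c\varphi}{1+c\varphi}\big)$.\\
iii) If $\varphi=\IF$, then $\pi_{x,T_u}(u)\sim\pi_{0,T_u}(u)$.
\end{theo}

\subsection{Moderate- and long-time horizon}
Here the assumption is

\smallskip\noindent
{\bf T2}: $(T_u-t_u)/u^{\alpha}\to\omega\in(-\IF,\IF]$.

\smallskip\noindent
Let $\eta_\alpha=X_z$, where $z=0$ for $\alpha<1/2$, $z=\sqrt2A_\IF t^*/(1+ct^*)$ for $\alpha=1/2$, and $z=\IF$ for $\alpha>1/2$. Put
$$
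\Phi_\omega=\Phi\Big(\sqrt{\frac{B}{AA_\IF}}\,\frac{(1+ct^*)\omega}{(t^*)^\alpha}\Big).
$$

\noindent
$\diamond$ \underline{Case $Q(0)=0$.}

\begin{theo}\label{T3}
Under {\bf T2},
$$
\pi_{0,T_u}(u)\sim\cH_{\eta_\alpha}\sqrt{\frac{2A\pi}{B}}\,\frac{u}{m(u,t_u)\Delta(u,t_u)}\,\Phi_\omega\,\Psi(m(u,t_u)).
$$
\end{theo}

\noindent
$\diamond$ \underline{Case $Q(0)>0$.} Put $\vartheta_0=\sqrt{2A(1-\alpha)x/B}$.

\begin{theo}\label{T4}
Assume {\bf T2} and let $x>0$. Then
\begin{equation}\label{sum}
\pi_{x,T_u}(u)\sim\pi_{0,T_u}(u)+\Psi(m(u-x,T_u)).
\end{equation}
i) If $\alpha<1/2$ and $(T_u-t_u)/\sqrt u\to\vartheta\in[0,\IF]$, then
$$
\pi_{x,T_u}(u)\sim\begin{cases}\Psi(m(u-x,T_u)),&\vartheta<\vartheta_0,\\
\Psi(m(u-x,T_u))+\pi_{0,T_u}(u),&\vartheta=\vartheta_0,\\
\pi_{0,T_u}(u),&\vartheta>\vartheta_0.\end{cases}
$$
ii) If $\alpha\ge1/2$, then $\pi_{x,T_u}(u)\sim\pi_{0,T_u}(u)$.
\end{theo}

\section{Speed of convergence to stationarity}\label{s.conv}

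The stationary overflow probability is $\widehat\pi(u)=\pk{\sup_{t\ge0}(X(t)-ct)>u}$. Our proof of Theorem \ref{T3} allows $T_u=\IF$, and so it also gives the asymptotics of $\widehat\pi(u)$, known from \cite{Die}. Dividing, we find that under {\bf T2}
$$
\pi_{x,T_u}(u)/\widehat\pi(u)\to\Phi_\omega\qquad\text{if } x=0 \text{ or } \alpha\ge1/2 .
$$
If $x>0$ and $\alpha<1/2$, the ratio tends to $\IF$ when $\vartheta<\vartheta_0$ and to $1$ when $\vartheta>\vartheta_0$. Passing to subsequences, one recovers \cite[Proposition 4.1]{DL}.

\section{Auxiliary lemmas}\label{s.aux}

The first lemma replaces a tail probability by an exponential moment. All the objects in it may depend on $u$.

\begin{lem}\label{L.tail}
Let $\xi$ be a centered continuous Gaussian process with unit variance on a compact interval $J$, let $b$ be bounded on $J$, and put $M=\sup_J(\xi-b)$. If $m\to\IF$ and $\delta:=\E\sup_J\xi+|\inf_Jb|\to0$, then
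$$\pk{M>m}\sim\Psi(m)\,\E e^{mM-m^2/2}.$$
\end{lem}

\begin{proof}
Let $g(y)=\inf\{r:\pk{M\le r}\ge\Phi(y)\}$, so that $M$ has the law of $g(N)$. The function $g$ is finite and nondecreasing, and by {\bf G3} it is convex. Consider the convex function $h(y)=g(y)-y$.

Since $M\ge\xi(t)-b(t)$ for each $t$, we have $h\ge-\delta$. Jensen's inequality gives $h(0)\le\E M\le\delta$. By {\bf G1}, $\limsup_{y\to\IF}g(y)/y\le1$, so convexity forces $h$ to be nonincreasing. Hence $|h|\le\delta$ on $[0,\IF)$. For $y\ge0$, the slope of $h$ between $y$ and $m$ is at most $0$ and at least the slope between $0$ and $m$. Therefore
\begin{equation}\label{flat}
|mh(y)-mh(m)|\le2\delta|y-m|,\qquad y\ge0 .
\end{equation}

Let $y$ be the largest solution of $g(y)=m$. For large $u$ we have $y>0$, so $y=m-h(y)$ is within $\delta$ of $m$. By \eqref{mills} and \eqref{flat},
$$\pk{M>m}=\Psi(y)\sim\Psi(m)e^{mh(y)}\sim\Psi(m)e^{mh(m)}.$$
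On the other hand, shifting the normal density gives
$$
\E e^{mM-m^2/2}=\E\big[e^{mh(m+N)};\,N\ge-m\big]+\E\big[e^{mg(N)-m^2/2};\,N<0\big].
$$
By \eqref{flat}, the first term is $(1+o(1))e^{mh(m)}$. The second is at most $e^{m\delta-m^2/2}=o(e^{mh(m)})$.
\end{proof}

Such exponential moments are monotone in the variance of the increments.

\begin{lem}\label{L.comp}
Let $Z_0,Z_1$ be centered continuous Gaussian processes on a compact interval, and let $w\ge0$ be bounded. If $\Var(Z_0(s)-Z_0(t))\le\Var(Z_1(s)-Z_1(t))$ for all $s,t$, then
$$\E\sup we^{Z_0-\Var Z_0/2}\le\E\sup we^{Z_1-\Var Z_1/2}.$$
\end{lem}

\begin{proof}
The suprema may be taken over a countable set above which the graph of $w$ is dense. It therefore suffices to treat finitely many points $t_i$ with $w(t_i)>0$, and to replace the maximum by the $\ell^p$ norm, $2\le p<\IF$. Take $Z_0,Z_1$ independent and put
$$
Z_r=\sqrt{1-r}\,Z_0+\sqrt r\,Z_1,\qquad y_i=w(t_i)e^{Z_r(t_i)-\Var Z_r(t_i)/2},\qquad \nu_i=y_i^p/\|y\|_p^p .
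$$
Let $D$ be the covariance matrix of $Z_1$ at these points minus that of $Z_0$. We have $y_iy_k\partial_i\partial_k\|y\|_p=(p-1)\|y\|_p(\nu_i\mathbf 1_{\{i=k\}}-\nu_i\nu_k)$ and $\sum_i\nu_i=1$. Gaussian integration by parts then gives
$$
\frac{d}{dr}\E\|y\|_p=\frac12\sum_{i,k}D_{ik}\,\E\big[y_iy_k\partial_i\partial_k\|y\|_p\big]
=\frac{p-1}4\sum_{i,k}(D_{ii}+D_{kk}-2D_{ik})\,\E\big[\|y\|_p\nu_i\nu_k\big]\ge0.\qedhere
$$
\end{proof}

In particular, if $\eta$ has stationary increments and $w$ has bounded support, then
\begin{equation}\label{shift}
\E\sup_sw(r+s)V_\eta(s)\quad\text{does not depend on } r\in\R .
\end{equation}

Next we describe the barrier $m(u,\cdot)$ near its lowest point. Put
$$
(\tau,j,\kappa)=\begin{cases}(T_u,\,1,\,\kappa_1)&\text{under {\bf T1}},\\ (t_u,\,2,\,\alpha(1-\alpha)/2)&\text{under {\bf T2}},\end{cases}
\qquad q_u(y)=\frac{m(u,\tau y)}{m(u,\tau)} .
$$

\begin{lem}\label{L.var}
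We have $t\dot\sigma(t)/\sigma(t)\to\alpha$ as $t\to\IF$. For large $u$ the minimizer $t_u$ is unique, and $t_u\sim t^*u$. Moreover, for $y\in(0,1]$ under {\bf T1}, and for $y>0$ under {\bf T2},
$$
q_u(y)-1\ge C^{-1}\min(|y-1|^j,1)\quad\text{for large } u,\qquad
q_u(y)-1\sim\kappa|y-1|^j\quad\text{as } u\to\IF,\ y\to1 .
$$
\end{lem}

\begin{proof}
As $t\to\IF$, the functions $y\mapsto\sigma^2(ty)/\sigma^2(t)$ tend to $y^{2\alpha}$. By {\bf AI}, on each compact subinterval of $(0,\IF)$ they and their first derivatives are eventually convex or concave. Convergence of convex functions to a $C^1$ limit implies locally uniform convergence of the derivatives. Using this twice, we get $\sigma(ty)/\sigma(t)\to y^\alpha$ locally in $C^2$, which includes the first claim.

Now take any $\tau\to\IF$ with $c\tau/(u+c\tau)\to\lambda\in[0,\alpha]$. Then, locally in $C^2$,
$$
q_u(y)\to q(y)=(1-\lambda+\lambda y)y^{-\alpha},\qquad q'(y)=y^{-\alpha-1}\big(\lambda(1-\alpha)y-\alpha(1-\lambda)\big).
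$$
Also $q_u(y)\ge y^{-\beta}/C$ for $y\le1$ by \eqref{sig}, and $q_u(y)\ge y^{1-\alpha}/C$ for $y\ge1$ if $\lambda>0$. So only $y$ in a compact subinterval of $(0,\IF)$ need be considered.

Under {\bf T1} we have $\lambda=c\gamma/(1+c\gamma)<\alpha$. Thus $q'<0$ on $(0,1]$ and $q'(1)=-\kappa_1$, which gives both assertions. For $\tau=t^*u$ we have $\lambda=\alpha$. Then $q$ has its only minimum at $1$, and $q''(1)=\alpha(1-\alpha)>0$. Hence $t_u$ is eventually unique and $t_u\sim t^*u$. Finally take $\tau=t_u$ and apply Taylor's formula with $q_u'(1)=0$.
\end{proof}

The last lemma evaluates the exponential moments. Let $\Delta=\Delta_u$ satisfy $\sigma(\Delta)\to z\in[0,\IF]$, with $\Delta\to\isig(z)$ if $z\in(0,\IF)$. Given $\rho_u\to1$, write
\begin{equation}\label{Vu}
\eta_u(s)=\rho_u\frac{X(\Delta s)}{\sigma(\Delta)},\qquad V_u=V_{\eta_u},\qquad V=V_{X_z}.
\end{equation}
Let $C_0(\R)$ be the space of continuous functions vanishing at infinity, with the supremum norm.

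\begin{lem}\label{L.lim}
i) $V_u$ converges in law to $V$ in $C_0(\R)$, and $\sup_{[-R,R]}V_u$ is bounded in $L^2$ for each $R$. For every $w\ge0$,
\begin{equation}\label{block}
\E\sup wV_u\le C\sum_{k\in\Z}\sup_{[k,k+1]}w .
\end{equation}
ii) $\cH_{X_z}=\E\big(\sup_{[0,1]}V-\sup_{(-\IF,0]}V\big)_+\in(0,\IF)$.\\
iii) Let $L=L_u\to\IF$ and $w(s)=\psi_u(s/L)$, where $\psi_u$ has bounded support and $0\le\psi_u(y)\le Ce^{-|y|/C}$. Suppose that, for almost every $y$, $\psi_u(y_u)\to\psi(y)$ whenever $y_u\to y$. Then
$$L^{-1}\E\sup wV_u\to\cH_{X_z}\int_\R\psi(y)\,dy .$$
\end{lem}

\begin{proof}
i) The covariances of $\eta_u$ converge to those of $X_z$. By \eqref{sig}, $\|\eta_u(s)-\eta_u(t)\|_2\le C|s-t|^\beta$ for $|s-t|\le1$. This gives convergence in law on compact intervals and, through {\bf G1} and {\bf G2}, the $L^2$ bound. Then \eqref{block} follows from \eqref{shift}. To control large $|s|$, take $R\ge1$ and apply \eqref{sig} on the sets $2^kR\le|s|\le2^{k+1}R$:
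$$
\E\sup_{|s|\ge R}\frac{|\eta_u(s)|}{\Var\eta_u(s)}\le C\sum_{k\ge0}\frac{\sigma(\Delta)}{\sigma(2^kR\Delta)}\le CR^{-\beta}.
$$
By Markov's inequality, outside an event of probability $CR^{-\beta}$ we have
$V_u(s)\le e^{-\Var\eta_u(s)/2}\le e^{-|s|^{2\beta}/C}$ for all $|s|\ge R$. So the convergence holds in $C_0(\R)$.

ii) By \eqref{shift}, for all integers $k$ and $n\ge0$,
$$
\E\sup_{[0,n+1]}V-\E\sup_{[0,n]}V=\E\Big(\sup_{[k,k+1]}V-\sup_{[k-n,k]}V\Big)_+ .
$$
As $n\to\IF$, the right-hand side decreases to $H_k=\E(\sup_{[k,k+1]}V-\sup_{(-\IF,k]}V)_+<\IF$. Taking Ces\`aro means shows that $\cH_{X_z}$ exists and equals $H_k$ for every $k$. It is positive, because $V\in C_0(\R)$ gives $\sum_kH_k=\E\sup V\ge1$.

iii) Write $\E\sup wV_u$ as the telescoping sum of the terms $\E\sup_{(-\IF,k+1]}wV_u-\E\sup_{(-\IF,k]}wV_u$, and shift the $k$th term by \eqref{shift}. With $k=\lfloor Ly\rfloor$, this yields
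$$
\frac1L\E\sup wV_u=\int_\R\E\Big(\sup_{0\le s\le1}w(k+s)V_u(s)-\sup_{s\le0}w(k+s)V_u(s)\Big)_+dy .
$$
For almost every $y$, the uniformly bounded functions $w(k+\cdot)$ tend to the constant $\psi(y)$ locally uniformly. By i), $w(k+\cdot)V_u$ then converges in law to $\psi(y)V$ in the supremum norm. The variable inside the expectation is at most $C\sup_{[0,1]}V_u$, so it is uniformly integrable. By ii), the integrand tends to $\psi(y)\cH_{X_z}$. It is bounded by $Ce^{-|y|/C}$, and dominated convergence applies.
\end{proof}

\section{Proofs of main results}\label{s.proofs}

\subsection{A common reduction}
Assume {\bf T1} or {\bf T2}, and let $x\ge0$. Under {\bf T2} with $x=0$ we also allow $T_u=\IF$. With $\tau,j,\kappa,q_u$ as in Lemma \ref{L.var}, abbreviate
$$
T=T_u,\qquad m=m(u,\tau),\qquad \Delta=\Delta(u,\tau),\qquad \theta=\frac{m}{\sigma(\tau)},\qquad L=\frac{\tau}{m^{2/j}\Delta}.
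$$
Since $\tau=O(u)$, we have $m\asymp u/\tau^\alpha\to\IF$. Also $\sigma(\Delta)\sim\sqrt2/\theta\to z$, where $X_z=\mu_\varphi$ under {\bf T1} and $X_z=\eta_\alpha$ under {\bf T2}. Let
$$\epsilon=m^{-1/4},\qquad J=[(1-\epsilon)\tau,(1+\epsilon)\tau]\cap[0,T].$$
In both cases $(\tau-T)_+/\tau=O(1/m)$. Hence $\tau\wedge T\in J$ for large $u$, and $m(u,\tau\wedge T)=m+O(1/m)$ by Lemma \ref{L.var}. Define
$$
w(s)=e^{-m(m(u,\tau-\Delta s)-m)}\mathbf 1_{\{\tau-\Delta s\in J\}},\qquad
a=e^{m(m-m(u-x,T))}\mathbf 1_{\{T\in J\}},\qquad s_0=\frac{\tau-\max J}{\Delta}.
$$
By Lemma \ref{L.var}, $w\le1$ and, uniformly on the support of $w$,
\begin{equation}\label{weight}
w(s)=\exp\big(-(\kappa+o(1))|s/L|^j\big).
\end{equation}

\begin{sat}\label{P}
For some $\rho_u\to1$ in \eqref{Vu}, the variable $U=\sup_sw(s_0+s)V_u(s)$ satisfies
$$\pi_{x,T}(u)\sim\Psi(m)\,\E\max(a,U).$$
\end{sat}

\begin{proof}
\underline{\it Times outside $J$.}
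Let $Y(t)=mX(t)/(u+ct)$. By \eqref{sig}, $\E\sup_{[0,\tau]}|Y|\le C$. Under {\bf T2}, the expected supremum of $|Y|$ over $[2^k\tau,2^{k+1}\tau]$ is at most $C2^{-k(1-\alpha)}$ for $k\ge0$. So in both cases $\E\sup_{[0,T]}|Y|\le C$.

For $t\in(0,T]\setminus J$, the standard deviation of $Y(t)$ is $1/q_u(t/\tau)\le(1+\epsilon^2/C)^{-1}$. A crossing in \eqref{rev} at such a time requires $Y(t)>m-mx/u\ge m-1$. By {\bf G1}, the probability of such a crossing is at most
$$\exp\big(-\tfrac12(m-C)^2(1+m^{-1/2}/C)^2\big)=o(\Psi(m)).$$
The single time $\tau\wedge T$ contributes at least $\Psi(m)/C$. Therefore $\pi_{x,T}(u)\sim\pk{M>m}$, where
$$
M=\sup_J(\xi-b),\qquad \xi(t)=\frac{X(t)}{\sigma(t)},\qquad b(t)=m(u-x\mathbf 1_{\{t=T\}},t)-m .
$$

\underline{\it Increments on $J$.}
Let $t,t'\in J$ and $h=|t-t'|>0$. We have $h/\sigma(h)\le C(1+h)^{1-\alpha}$, because $\alpha_0\le1$. So Lemma \ref{L.var} gives
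$$
\frac{|\sigma(t)-\sigma(t')|}{\sigma(h)}\le C\,\frac{\sigma(\tau)}{\tau}\,\frac{h}{\sigma(h)}\le C\Big(\frac{1+2\epsilon\tau}{\tau}\Big)^{1-\alpha}\to0 .
$$
Hence, uniformly in $t,t'\in J$,
\begin{equation}\label{incr}
\Var\big(m\xi(t)-m\xi(t')\big)=m^2\,\frac{\sigma^2(h)-(\sigma(t)-\sigma(t'))^2}{\sigma(t)\sigma(t')}\sim\theta^2\sigma^2(h)\sim\frac{2\sigma^2(h)}{\sigma^2(\Delta)} .
\end{equation}

\underline{\it The exponential moment.}
By \eqref{incr}, \eqref{sig} and {\bf G2}, $\E\sup_J\xi\le C\epsilon^\beta\to0$. Also $-x/\sigma(T)\le\inf_Jb\le C/m$. Thus Lemma \ref{L.tail} applies and gives
$$
\pi_{x,T}(u)\sim\Psi(m)\,\E\sup_{t\in J}e^{-mb(t)}e^{m\xi(t)-m^2/2}.
$$
Let $K(\rho)$ be the last expectation with $m\xi(t)$ replaced by $\sqrt2\rho X(\max J-t)/\sigma(\Delta)$, and $m^2$ by the variance of this variable. By \eqref{incr} and Lemma \ref{L.comp}, the original expectation lies between $K(1-\delta_u)$ and $K(1+\delta_u)$ for some $\delta_u\to0$. As $K$ is continuous, that expectation equals $K(\rho_u)$ for some $\rho_u\to1$. The substitution $t=\max J-\Delta s$ shows that $K(\rho_u)=\E\max(a,U)$, the term $a$ coming from $t=T$.
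\end{proof}

Note that $\E U=\E\sup wV_u$ by \eqref{shift}, and that $a\le U$ if $x=0$. The numbers $\rho_u$ may depend on $x$, but the estimates below hold for any $\rho_u\to1$.

\subsection{Proof of Theorem \ref{T1}}
Under {\bf T1} we have $s_0=0$ and $L=1/\Omega$, where $\Omega=\Omega(u,T)$. The support of $w$ is $[0,\epsilon m^2L]$, and $\epsilon m^2\to\IF$. Moreover,
\begin{equation}\label{Om}
\Omega=\theta\Delta\,(c+u/T)\ge c\theta\Delta\sim\sqrt2c\,\Delta/\sigma(\Delta).
\end{equation}
So $\varphi=\IF$ implies $\Omega\to\IF$, and $\Omega\to0$ implies $\varphi=0$. By Proposition \ref{P}, $\pi_{0,T}(u)\sim\Psi(m)\E U$.

If $\Omega\to0$, then by \eqref{weight} Lemma \ref{L.lim} iii) applies with $\psi(y)=e^{-\kappa_1y}\mathbf 1_{\{y\ge0\}}$. It gives $\E U\sim\cH_{B_{\alpha_0}}/(\kappa_1\Omega)$, which is i).

If $\Omega\to\Omega_\IF\in(0,\IF]$, then \eqref{weight} and Lemma \ref{L.lim} i) give
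\begin{equation}\label{Ulim}
U\to\sup_{s\ge0}e^{-\kappa_1\Omega_\IF s}V(s)\quad\text{in law},
\end{equation}
where the limit is read as $V(0)=1$ if $\Omega_\IF=\IF$. The supremum of $wV_u$ over $[0,R]$ is bounded in $L^2$. By \eqref{block}, its supremum over $[R,\IF)$ has mean at most $Ce^{-R/C}$. Hence $U$ is uniformly integrable, and ii) and iii) follow. \qed

\subsection{Proof of Theorem \ref{T2}}
Now $a=e^{\theta x}\ge1$, and $a\Psi(m)\sim\Psi(m(u-x,T))$ by \eqref{mills}.

\smallskip\noindent
$\diamond$ \underline{Case $\varphi=0$.} Here $\theta\to\IF$ and $\Delta\asymp\theta^{-1/\alpha_0}$. By \eqref{block}, \eqref{weight} and \eqref{Om},
$$\E U\le C(1+1/\Omega)\le C\theta^{1/\alpha_0}=o(a).$$
Hence $\E\max(a,U)\sim a$.

\smallskip\noindent
$\diamond$ \underline{Case $\varphi\in(0,\IF)$.} Here $\theta$ and $\Delta$ have finite positive limits, and $T=O(u)$ forces $\alpha\ge1/2$. If $\alpha>1/2$, then $u/T\to\IF$, so $\Omega\to\IF$ by \eqref{Om}. Thus $U\to1$ in $L^1$, and again $\E\max(a,U)\sim a$.

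If $\alpha=1/2$, then $\gamma=\varphi$, $\theta\to\sqrt2a_1$, $z=1/a_1$ and $\kappa_1\Omega\to a_2\isig(z)$. Substituting $t=\isig(z)s$ in \eqref{Ulim} and using uniform integrability, we obtain $\E\max(a,U)\to\cP_{a_1X}^{a_2t,\sqrt2a_1x}$.

\smallskip\noindent
$\diamond$ \underline{Case $\varphi=\IF$.} Here $\theta\to0$ and $\Omega\to\IF$. So $a\to1$ and $U\to1$ in $L^1$, whence $\pi_{x,T}(u)\sim\Psi(m)\sim\pi_{0,T}(u)$. \qed

\subsection{Proof of Theorem \ref{T3}}
Under {\bf T2} we have $\tau/m\asymp u^\alpha$. The scale $\Delta$ is of order $u^{(2\alpha-1)/\alpha_0}$ if $\alpha\le1/2$, and of order $u^{2-1/\alpha}$ if $\alpha>1/2$. Since $2-1/\alpha<\alpha$, in either case $L=\tau/(m\Delta)$ is of the order of a positive power of $u$.

In the variable $y=s/L$, the support of $w$ is given by $|y|\le\epsilon m$ and $y\ge-m(T-\tau)/\tau$. Here $\epsilon m\to\IF$ and
$$
\frac{m(T-\tau)}{\tau}\to\omega':=\frac{(1+ct^*)\omega}{\sqrt{A_\IF}\,(t^*)^{1+\alpha}} .
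$$
By \eqref{weight}, Lemma \ref{L.lim} iii) applies with $\psi(y)=e^{-\kappa y^2}\mathbf 1_{\{y\ge-\omega'\}}$. Using $2\kappa=(t^*)^2B/A$ and $\tau\sim t^*u$, we get
\begin{equation}\label{EU}
\E U\sim\cH_{\eta_\alpha}L\sqrt{\frac\pi\kappa}\,\Phi\big(\sqrt{2\kappa}\,\omega'\big)
\sim\cH_{\eta_\alpha}\sqrt{\frac{2A\pi}{B}}\,\frac{u}{m\Delta}\,\Phi_\omega .
\end{equation}
Proposition \ref{P} with $x=0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{T4}}
By \eqref{EU}, $\E U\asymp L\to\IF$ and $\Psi(m)\E U\sim\pi_{0,T}(u)$. For every $R>0$,
$$
0\le a+\E U-\E\max(a,U)=\E\min(a,U)\le R+a\,\pk{\sup V_u>R}.
$$
The variables $\sup V_u$ are tight by Lemma \ref{L.lim} i), so $\E\max(a,U)\sim a+\E U$. Consequently
$$\pi_{x,T}(u)\sim\pi_{0,T}(u)+a\Psi(m).$$
Put $d=m-m(u-x,T)$, so that
\begin{equation}\label{d}
\frac dm=1-\Big(1-\frac{x}{u+cT}\Big)q_u(T/\tau)\le\frac xu .
\end{equation}
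For those $u$ with $d<0$, both $a\Psi(m)$ and $\Psi(m-d)$ are at most $\Psi(m)=o(\pi_{0,T}(u))$. For those with $d\ge0$, we have $d\to0$ and $q_u(T/\tau)-1=O(1/u)$. Then Lemma \ref{L.var} gives $|T/\tau-1|=O(u^{-1/2})=o(\epsilon)$, so $T\in J$, and $a\Psi(m)\sim\Psi(m-d)$ by \eqref{mills}. This proves \eqref{sum}. It remains to compare its two terms, using $m^2/u\asymp u^{1-2\alpha}$.

\smallskip\noindent
$\diamond$ \underline{Case $\alpha\ge1/2$.} By \eqref{d}, $md\le C$. Hence $\Psi(m-d)\le C\Psi(m)=o(\pi_{0,T}(u))$.

\smallskip\noindent
$\diamond$ \underline{Case $\alpha<1/2$.} By \eqref{d}, Lemma \ref{L.var} and $1+ct^*=1/(1-\alpha)$,
$$
\frac{ud}{m}\to(1-\alpha)x-\frac{B}{2A}\vartheta^2=\frac{B}{2A}(\vartheta_0^2-\vartheta^2),
$$
where the limit is $-\IF$ if $\vartheta=\IF$. If $\vartheta>\vartheta_0$, then eventually $d<0$, and $\pi_{0,T}(u)$ dominates. If $\vartheta<\vartheta_0$, then $md\ge u^{1-2\alpha}/C$. So $\Psi(m-d)/\Psi(m)\sim e^{md}$ outgrows every power of $u$, while $\pi_{0,T}(u)/\Psi(m)\asymp L$, and $\Psi(m-d)$ dominates. For $\vartheta=\vartheta_0$ the claim is \eqref{sum} itself. \qed

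\begin{thebibliography}{99}

\bibitem{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, New York, 2007.

\bibitem{Alb} J.~M.~P. Albin. On extremal theory for stationary processes. \emph{Ann. Probab.}, 18:92--128, 1990.

\bibitem{AC} J.~M.~P. Albin and H.~Choi. A new proof of an old result by Pickands. \emph{Electron. Commun. Probab.}, 15:339--345, 2010.

\bibitem{Ber} S.~M. Berman. Sojourns and extremes of stationary processes. \emph{Ann. Probab.}, 10:1--46, 1982.

\bibitem{Cha} S.~Chatterjee. An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424, 2005.

\bibitem{Deb} K.~D\c{e}bicki. Ruin probability for Gaussian integrated processes. \emph{Stochastic Process. Appl.}, 98:151--174, 2002.

\bibitem{DH} K.~D\c{e}bicki and E.~Hashorva. Approximation of supremum of max-stable stationary processes \& Pickands constants. \emph{J. Theoret. Probab.}, 33, 2020. arXiv:1712.04243.

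\bibitem{DHL} K.~D\c{e}bicki, E.~Hashorva, and P.~Liu. Uniform tail approximation of homogenous functionals of Gaussian fields. \emph{Adv. in Appl. Probab.}, 49, 2017. arXiv:1607.01430.

\bibitem{DL} K.~D\c{e}bicki and P.~Liu. Extremes of nonstationary Gaussian fluid queues. \emph{Adv. in Appl. Probab.}, 50, 2018. arXiv:1702.03143.

\bibitem{DR} K.~D\c{e}bicki and T.~Rolski. A note on transient Gaussian fluid models. \emph{Queueing Syst.}, 41:321--342, 2002.

\bibitem{Die} A.~B. Dieker. Extremes of Gaussian processes over an infinite horizon. \emph{Stochastic Process. Appl.}, 115:207--248, 2005.

\bibitem{DY} A.~B. Dieker and B.~Yakir. On asymptotic constants in the theory of extremes for Gaussian processes. \emph{Bernoulli}, 20:1600--1619, 2014.

\bibitem{Ehr} A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.}, 53:281--301, 1983.

\bibitem{HP} J.~H\"usler and V.~Piterbarg. Extremes of a certain class of Gaussian processes. \emph{Stochastic Process. Appl.}, 83:257--271, 1999.

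\bibitem{KSH} Z.~Kabluchko, M.~Schlather, and L.~de~Haan. Stationary max-stable fields associated to negative definite functions. \emph{Ann. Probab.}, 37:2042--2065, 2009.

\bibitem{Lif} M.~A. Lifshits. Tail probabilities of Gaussian suprema and Laplace transform. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 30:163--179, 1994.

\bibitem{Nor} I.~Norros. A storage model with self-similar input. \emph{Queueing Syst.}, 16:387--396, 1994.

\bibitem{Pit} V.~I. Piterbarg. \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, Providence, 1996.

\end{thebibliography}

\end{document}
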